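\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The inverse doping problem]{The inverse doping problem for the bipolar drift-diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the doping profile of a semiconductor is determined by the total current that small stationary voltages produce on its boundary. The model is the drift-diffusion system with both electrons and holes, and the profile may be discontinuous. Without recombination the result holds in every smooth domain. With an unknown recombination rate it holds in strictly convex domains of dimension at least three, for smooth profiles in simply connected planar domains, and for generic profiles in every domain.
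\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

We study an inverse boundary value problem for the stationary drift-diffusion system
\begin{equation}\label{eq_dd}
\begin{cases}
\lambda^2\Delta\psi = n-p-C(x), & \\
\dv J_n = R, & J_n=\mu_n(\nabla n-n\nabla\psi),\\
\dv J_p = -R, & J_p=-\mu_p(\nabla p+p\nabla\psi),
\end{cases}
\end{equation}
in a bounded connected open set $\Om\subseteq\mR^d$, $d\geq2$, with smooth boundary. This is the basic model of a semiconductor device \cite{vR50,MRS90}, in units where the intrinsic density is one. The unknowns are the electrostatic potential $\psi$ and the densities $n,p>0$ of electrons and holes. The Debye length $\lambda$ and the mobilities $\mu_n,\mu_p$ are known positive constants, $R=r(x,n,p)(np-1)$ is the recombination rate, and $C$ is the \emph{doping profile}. A voltage $U$ is applied through the contact conditions
\begin{equation}\label{eq_contact}
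\psi=V+U,\qquad n=e^{V},\qquad p=e^{-V}\qquad\text{on }\p\Om,
\end{equation}
where $V$ is the built-in potential of the contact. For an ohmic contact one has $2\sinh V=C|_{\p\Om}$. The measurement is the \emph{voltage-current map}
\[
I(U)=(J_n+J_p)\cdot\nu|_{\p\Om},
\]
where $\nu$ is the outer unit normal. The inverse doping problem asks whether $I$ determines $C$.

This problem was formulated by Burger, Engl, Markowich and Pietra \cite{BEMP01} and developed in \cite{BELM04,LMZ06}. Its analogue for ion channels, where $R=0$, appears in \cite{BEE07}. The usual approach is to linearize at $U=0$. In the \emph{unipolar} model, where holes and recombination are dropped, this gives the Calder\'on problem, and uniqueness follows from \cite{SU87,Nac96}. In the \emph{bipolar} model \eqref{eq_dd} it gives two coupled conductivity equations. Both receive the same Dirichlet data, and only the sum of their fluxes is observed. Numerical reconstructions may be found in \cite{BELM04,LMZ06}, but as far as we know uniqueness has remained open for the bipolar model, even when $R=0$ and the whole boundary is a contact. A related system from electrochemistry is treated in \cite{AGS26}, where interior temperature data are also used.

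For nonlinear elliptic equations whose full Cauchy data are observed, two general methods are available. Higher order linearization \cite{KLU18,FO20,LLLS21} takes many derivatives of the data at one solution. First order linearization \cite{Isa93} takes one derivative at many solutions. Johansson, Nurminen and Salo \cite{JNS23,JNS25} gave a local form of the second method. They parametrize all solutions near a fixed one by a solution map, solve a linear inverse problem at each of them, and then differentiate the resulting identities along the family. We will use this idea to recover the part of the Cauchy data that the voltage-current map does not record.

We now give the precise setting. A \emph{device} is a pair $(C,r)$, where $C\in L^\infty(\Om)$ is real valued and $r\geq0$ is a function on $\Om\times(0,\infty)^2$ that is measurable in $x$ and smooth in $(n,p)$. We require $r$ and each of its derivatives in $(n,p)$ to be bounded when $(n,p)$ stays in a compact set. The Shockley--Read--Hall and Auger rates are of this form. The function $V\in C^\infty(\p\Om)$ is fixed, and no relation between $V$ and $C$ is required. We also fix $m>d$ and write $X=W^{2-1/m,m}(\p\Om)$.

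When $U=0$ there is an equilibrium solution $(\psi,n,p)=(\Psi,e^\Psi,e^{-\Psi})$, where
\begin{equation}\label{eq_equilibrium}
\lambda^2\Delta\Psi=2\sinh\Psi-C\ \text{ in }\Om,\qquad \Psi|_{\p\Om}=V.
\end{equation}
If $U$ is small in $X$, then \eqref{eq_dd}--\eqref{eq_contact} has exactly one solution close to the equilibrium in $W^{2,m}(\Om)^3$ (Proposition \ref{prop_solution_map}). We define $I(U)$ by using this solution. When two devices are compared, their data and solutions carry an index $j=1,2$.

The first theorem treats devices without recombination. It allows every bounded measurable profile, and in particular abrupt p-n junctions of any shape.

\begin{Theorem}\label{thm_main1}
Let $(C_1,0)$ and $(C_2,0)$ be devices. If for some $\delta>0$ one has
\begin{equation}\label{eq_data}
I_1(U)=I_2(U)\quad\text{for all $U\in C^\infty(\p\Om)$ with $\norm{U}_X<\delta$},
\end{equation}
then $C_1=C_2$ a.e.\ in $\Om$.
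\end{Theorem}

The second theorem includes recombination. The rates $r_1$ and $r_2$ are unknown and may differ.

\begin{Theorem}\label{thm_main2}
Let $(C_1,r_1)$ and $(C_2,r_2)$ be devices such that $C_j$ and $r_j$ are smooth for $x$ in a neighborhood of $\p\Om$ in $\ol\Om$. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $d\geq3$ and $\Om$ is strictly convex.
\item[(b)] $d=2$, $\Om$ is simply connected, and $C_j$, $r_j$ are smooth for $x\in\ol\Om$.
\item[(c)] $\p_\nu\Psi_1$ does not vanish identically on any nonempty open subset of $\p\Om$.
\end{enumerate}
If \eqref{eq_data} holds for some $\delta>0$, then $C_1=C_2$ a.e.\ in $\Om$.
\end{Theorem}

Condition (c) concerns only one of the devices, and it is generic in the following sense. Given any $C$ and any nonzero $\zeta\in C_c^\infty(\Om)$ with $\zeta\geq0$, the profile $C+s\zeta$ satisfies (c) for all but countably many $s\in\mR$. Indeed, by the Hopf lemma $\p_\nu\Psi(x)$ is strictly decreasing in $s$ for each $x\in\p\Om$, so its zero sets for different $s$ are disjoint.

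The derivative $DI(0)$ alone would not suffice for these theorems. When $r=0$, the operator $-DI(0)$ is the sum of the Dirichlet-to-Neumann maps of the conductivities $\mu_ne^\Psi$ and $\mu_pe^{-\Psi}$. If $V=\frac12\log(\mu_p/\mu_n)$ and $0\neq\zeta\in C_c^\infty(\Om)$, the potentials $\Psi=V\pm\zeta$ come from different profiles, but they only interchange these two conductivities. One also needs some knowledge of the contact. If $V$ is constant and $C=2\sinh V$, then $n$ and $p$ are constant for all $U$, and $I$ depends only on $\mu_ne^V+\mu_pe^{-V}$. This number is unchanged when $V$ is replaced by $\log(\mu_p/\mu_n)-V$.

We do not treat devices with insulating boundary parts, nor devices with recombination for which (a)--(c) all fail. The restrictions in (a) and (b) come from a partial data result for linear systems, Proposition \ref{prop_linear}.

\subsection*{Methods}

As in \cite{JNS25}, we construct a smooth solution map for each device and study the first linearization at every solution near the equilibrium. In \cite{JNS25} the two solution maps have the same Cauchy data by construction. Here this has to be proved, since only one combination of the three normal derivatives is measured. To do so we test $DI(U)$ with oscillating voltages, as in boundary determination for the Calder\'on problem \cite{KV84}. (Boundary determination is applied to the linearization at an unknown solution also in \cite{CF25}.) The symmetric part of $DI(U)$ gives a second combination. Away from equilibrium $DI(U)$ need not be symmetric, and its antisymmetric part gives a third combination multiplied by the tangential gradient of $U$. Varying $U$ removes this factor. Thus the electron and hole currents are determined separately, and Theorem \ref{thm_main1} reduces to the Calder\'on problem.

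With recombination the linearized equations remain coupled, and we need Dirichlet data that \eqref{eq_contact} does not allow. We show that, at second order, an oscillating voltage acts like a change of the boundary densities in the direction $(\p_\nu n,\p_\nu p)$. The use of a quadratic term to produce new input directions is familiar from control theory, see e.g.\ \cite{AS05}. At equilibrium the new direction changes the boundary value in \eqref{eq_equilibrium} on the set where $\p_\nu\Psi\neq0$. The first two linearizations of \eqref{eq_equilibrium} then give $\cosh\Psi$ and $\sinh\Psi$, much as in the inverse source problems of \cite{LL24}. If $\p_\nu\Psi\equiv0$, we differentiate along the family of solutions once more. This either supplies the missing Dirichlet data for the coupled equations or shows that the profile is constant.

Section \ref{sec_solution_map} constructs the solution map, and Section \ref{sec_oscillating} describes the response to oscillating voltages. The Cauchy data are recovered in Section \ref{sec_cauchy}, and the new Dirichlet data are obtained in Section \ref{sec_second}. Section \ref{sec_inverse} contains the proofs of the theorems. The linear uniqueness result used there is given in Section \ref{sec_linear}.

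\section{Solution map for the drift-diffusion system}\label{sec_solution_map}

We will use the variables
\[
y=(a,b)=(\mu_nn,\mu_pp),\qquad w=(\psi,y),\qquad E=\mathrm{diag}(1,-1),
\]
and write $\nabla\psi\cdot\nabla y=(\nabla\psi\cdot\nabla a,\nabla\psi\cdot\nabla b)$. After the first equation of \eqref{eq_dd} is inserted in the other two, the system reads
\begin{equation}\label{eq_system}
\Delta w=(0,E\nabla\psi\cdot\nabla y)+F(x,y),
\end{equation}
where $F=(F_0,F_0Ey+(R,R))$ and $F_0=\lambda^{-2}(n-p-C)$. It will be important that $F$ does not depend on $\psi$. Put
\[
\cE(s)=(s,\mu_ne^s,\mu_pe^{-s}),\qquad g_0=\cE(V)=(V,y_D).
\]
When a scalar function $h$ is used as Dirichlet data for \eqref{eq_system}, it stands for $(h,0,0)$. Thus \eqref{eq_contact} says that $w|_{\p\Om}=g_0+U$. Dot products, the pairing $\langle\,\cdot\,,\cdot\,\rangle$ on $\p\Om$ and all Fr\'echet derivatives are extended complex multilinearly.

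For $f\in X$, let $\Psi^f$ solve the equation in \eqref{eq_equilibrium} with boundary value $V+f$. A solution in $W^{2,m}(\Om)\subseteq C^1(\ol\Om)$ exists because large negative and positive constants are sub- and supersolutions. It is unique because $\sinh$ is increasing, and it depends smoothly on $f$ by the implicit function theorem.

\begin{Proposition}\label{prop_solution_map}
There are a neighborhood $\cG$ of $g_0$ in $X^3$ and a smooth map $S:\cG\to W^{2,m}(\Om)^3$ such that $S(g)=(\psi,y)$ is the only solution of \eqref{eq_system} near $\cE(\Psi)$ with boundary value $g$. One has $S(\cE(V+f))=\cE(\Psi^f)$ for small $f$. The linearized operator
\[
L_g(\dot\psi,\dot y)=\Delta(\dot\psi,\dot y)-(0,E\nabla\dot\psi\cdot\nabla y+E\nabla\psi\cdot\nabla\dot y)-F_y(x,y)\dot y
\]
and its formal transpose $L_g^t$ are isomorphisms $H^1_0(\Om)^3\to H^{-1}(\Om)^3$, and their Dirichlet problems are well-posed in $W^{2,m}(\Om)^3$. All these inverses depend smoothly on $g\in\cG$.
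\end{Proposition}

We first record the form of the linearized system at equilibrium.

\begin{Lemma}\label{lemma_equilibrium}
Let $n,p,a,b$ have their equilibrium values, and let $r_0=r(x,n,p)$. In terms of $\phi_n=\dot\psi-\dot a/a$ and $\phi_p=\dot\psi+\dot b/b$, the equation $L_{g_0}(\dot\psi,\dot a,\dot b)=0$ is equivalent to
\begin{gather}
\dv(a\nabla\phi_n)=r_0(\phi_n-\phi_p),\qquad \dv(b\nabla\phi_p)=r_0(\phi_p-\phi_n),\label{eq_fermi}\\
\lambda^2\Delta\dot\psi=n(\dot\psi-\phi_n)+p(\dot\psi-\phi_p).\label{eq_poisson_lin}
\end{gather}
Both \eqref{eq_fermi} and the full system have only the trivial solution with zero boundary values.
\end{Lemma}

\begin{proof}
We have $J_n=-a\nabla(\psi-\log n)$ and $J_p=-b\nabla(\psi+\log p)$. At equilibrium the two functions in parentheses vanish and $np=1$. Hence the variations of $J_n$, $J_p$ and $R$ are $-a\nabla\phi_n$, $-b\nabla\phi_p$ and $r_0(\phi_p-\phi_n)$. The variations of $n$ and $p$ are $n(\dot\psi-\phi_n)$ and $p(\phi_p-\dot\psi)$. This gives the equations. If $\phi_n$ and $\phi_p$ vanish on $\p\Om$, then \eqref{eq_fermi} implies
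\[
\int_\Om \big(a|\nabla\phi_n|^2+b|\nabla\phi_p|^2+r_0|\phi_n-\phi_p|^2\big)\,dx=0,
\]
so $\phi_n=\phi_p=0$. If also $\dot\psi|_{\p\Om}=0$, then $\dot\psi=0$ by \eqref{eq_poisson_lin} since $n+p>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_solution_map}]
By Taylor's formula, $y\mapsto F(\,\cdot\,,y)$ is smooth from the set of positive pairs in $C^0(\ol\Om)^2$ to $L^\infty(\Om)^3$. Therefore
\[
w\mapsto\big(\Delta w-(0,E\nabla\psi\cdot\nabla y)-F(x,y),\ w|_{\p\Om}\big)
\]
is a smooth map from a neighborhood of $\cE(\Psi)$ in $W^{2,m}(\Om)^3$ to $L^m(\Om)^3\times X^3$. Its derivative at $\cE(\Psi)$ is a compact perturbation of the isomorphism $w\mapsto(\Delta w,w|_{\p\Om})$, and it is injective by Lemma \ref{lemma_equilibrium}. The inverse function theorem gives $S$, and the derivative stays invertible at $S(g)$ if $\cG$ is small. Since $\cE(\Psi^f)$ solves \eqref{eq_system}, local uniqueness gives the formula for $S(\cE(V+f))$.

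The operator $L_g-\Delta$ is of first order, and its coefficients depend smoothly on $g$ in $L^\infty(\Om)$. The same holds for $L_g^t-\Delta$, since transposition only creates the coefficients $\Delta\psi$ and $\Delta y$, which are given by \eqref{eq_system}. An $H^1_0$ solution of $L_gz=0$ lies in $W^{2,m}$ by elliptic regularity, and so it vanishes. The remaining claims follow from the Fredholm alternative.
\end{proof}

The full Dirichlet-to-Neumann map
\[
N:\cG\to C^0(\p\Om)^3,\qquad N(g)=\p_\nu S(g),
\]
is smooth. We will need two formulas for its derivatives. Given a real $\theta=(\theta_0,\theta')\in C^\infty(\p\Om)\times C^\infty(\p\Om)^2$, let $B=(\alpha,\beta)$ be the solution of
\begin{equation}\label{eq_adjoint}
L_g^tB=0\ \text{ in }\Om,\qquad B|_{\p\Om}=\theta.
\end{equation}
It depends smoothly on $g$ in $C^1(\ol\Om)^3$. For $(h,u)\in X\times X^2$, Green's formula applied to $B$ and $DS(g)(h,u)$ gives
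\begin{equation}\label{eq_green1}
\langle DN(g)(h,u),\theta\rangle=\int_{\p\Om}\big(h\,\p_\nu\alpha+u\cdot\p_\nu\beta+\theta'\cdot E(h\,\p_\nu y+u\,\p_\nu\psi)\big)\,dS.
\end{equation}
Next let $(\dot\psi,\dot y)=DS(g)\dot g$ and $(\dot\psi',\dot y')=DS(g)\dot g'$. The function $D^2S(g)[\dot g,\dot g']$ vanishes on $\p\Om$. Differentiating \eqref{eq_system} twice and integrating against $B$, we obtain
\begin{equation}\label{eq_green2}
\begin{split}
\langle D^2N(g)[\dot g,\dot g'],\theta\rangle={}&\int_\Om\beta\cdot E(\nabla\dot\psi\cdot\nabla\dot y'+\nabla\dot\psi'\cdot\nabla\dot y)\,dx\\
&+\int_\Om B\cdot F_{yy}(x,y)[\dot y,\dot y']\,dx.
\end{split}
\end{equation}

\section{Oscillating voltages}\label{sec_oscillating}

Let $\nabla_T$ be the gradient on $\p\Om$. Let $\chi,\ell\in C^\infty(\p\Om)$ be real, and assume that $\omega=\nabla_T\ell$ has unit length near $\supp\chi$. Near a given point such a function $\ell$ exists, with any prescribed unit vector $\omega$ at that point: one can take the signed distance to a hypersurface in $\p\Om$. We will use the voltages
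\[
h_k=k^{1/2}\chi e^{ik\ell},\qquad k\to\infty.
\]
One has $\norm{h_k}_{L^2}=O(k^{1/2})$, and an integration by parts gives $\norm{h_k}_{H^{-1}}=O(k^{-1/2})$. Thus $h_k$ is bounded in $H^{-1/2}(\p\Om)$ and tends weakly to zero there. The harmonic extensions of $h,h',h_k$ are denoted by $v,v',v_k$.

\begin{Proposition}\label{prop_oscillating}
Let $g\in\cG$ and $S(g)=(\psi,y)$. For $h\in X$ write $DS(g)h=(v+\eta,\dot y)$. Then $h\mapsto(\eta,\dot y)$ extends to a bounded operator $H^{-1/2}(\p\Om)\to H^1_0(\Om)^3$ that depends smoothly on $g$. If $(\eta_k,\dot y_k)$ corresponds to $h_k$, then $\eta_k\to0$ in $H^1_0(\Om)$, $\dot y_k\to0$ in $L^2(\Om)^2$, and for any $f\in C^1(\ol\Om)$ one has
\begin{equation}\label{eq_layer}
\lim_{k\to\infty}\int_\Om E\dot y_k\,(\nabla f\cdot\nabla\bar v_k)\,dx=-\frac18\int_{\p\Om}\chi^2(\p_\nu y+i\p_\omega y)(\p_\nu f-i\p_\omega f)\,dS.
\end{equation}
\end{Proposition}

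We start with some facts on harmonic functions. Let $t=\mathrm{dist}(x,\p\Om)$, and let $G:H^{-1}(\Om)\to H^1_0(\Om)$ be the inverse of $\Delta$. Hardy's inequality, and an integration of $\Delta u$ against $t^2\bar u$, give respectively
\begin{equation}\label{eq_hardy}
\norm{u}_{H^{-1}}\lesssim\norm{tu}_{L^2},\qquad \norm{t\nabla u}_{L^2}^2\lesssim\norm{u}_{L^2}^2+\norm{u}_{L^2}\norm{t^2\Delta u}_{L^2}.
\end{equation}
Harmonic extension is bounded from $H^{-1/2}(\p\Om)$ to $L^2(\Om)$. Consequently
\begin{equation}\label{eq_harmonic}
\norm{t\nabla v}_{L^2}\lesssim\norm{h}_{H^{-1/2}},\qquad \norm{\nabla f\cdot\nabla v}_{H^{-1}}\lesssim\norm{f}_{C^1}\norm{h}_{H^{-1/2}}.
\end{equation}

\begin{Lemma}\label{lemma_harmonic}
For $f_0\in C^0(\ol\Om)$ and $f_1,f_2\in C^1(\ol\Om)$ one has, as $k\to\infty$,
\begin{equation}\label{eq_limit1}
\frac1k\int_\Om tf_0|\nabla v_k|^2\,dx\to\frac12\int_{\p\Om}\chi^2f_0\,dS
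\end{equation}
and
\begin{multline}\label{eq_limit2}
\int_\Om G(\nabla f_1\cdot\nabla v_k)\,(\nabla f_2\cdot\nabla\bar v_k)\,dx\\
\to-\frac18\int_{\p\Om}\chi^2(\p_\nu f_1+i\p_\omega f_1)(\p_\nu f_2-i\p_\omega f_2)\,dS.
\end{multline}
\end{Lemma}

\begin{proof}
Extend functions on $\p\Om$ to a collar so that they are constant along normals. Let $\chi_0(t)$ be a cutoff supported in the collar and equal to one near $t=0$, and put
\[
e_k=k^{1/2}\chi\,\chi_0(t)\,e^{k(i\ell-t)}.
\]
Since $\nabla(i\ell-t)\cdot\nabla(i\ell-t)=O(t)$ on the support of $e_k$, we have
\begin{equation}\label{eq_ek}
\begin{split}
\nabla e_k&=k(\nu+i\omega)e_k+O\big((1+kt)k^{1/2}e^{-kt}\big),\\
\Delta e_k&=O\big((k+k^2t)k^{1/2}e^{-kt}\big).
\end{split}
\end{equation}
Thus $\norm{t\Delta e_k}_{L^2}=O(1)$, and $v_k-e_k=-G\Delta e_k$ is bounded in $H^1_0(\Om)$ by \eqref{eq_hardy}. We may therefore replace $v_k$ by $e_k$ in \eqref{eq_limit1}. That limit now follows from $|\nu+i\omega|^2=2$ and
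\begin{equation}\label{eq_moment}
k^2\int_0^\infty te^{-2kt}\,dt=\frac14.
\end{equation}

Both $v_k$ and $e_k$ tend weakly to zero in $L^2(\Om)$. By compact embedding $v_k-e_k\to0$ in $L^2(\Om)$, and then $t\nabla(v_k-e_k)\to0$ in $L^2(\Om)$ by \eqref{eq_hardy}. By \eqref{eq_harmonic} it suffices to prove \eqref{eq_limit2} for smooth real $f_1,f_2$. Let $c_l=(\p_\nu f_l+i\p_\omega f_l)|_{\p\Om}$. From \eqref{eq_hardy} and \eqref{eq_ek} we get
\[
\nabla f_l\cdot\nabla v_k=kc_le_k+o(1)\quad\text{in }H^{-1}(\Om).
\]
Since $\nabla t=-\nu$, we also have
\[
\Delta\big(-\tfrac12tc_1e_k\big)=kc_1e_k+O\big((1+kt)^2k^{1/2}e^{-kt}\big),
\]
and the last term is $O(1/k)$ in $H^{-1}(\Om)$. Hence $G(\nabla f_1\cdot\nabla v_k)=-\frac12tc_1e_k+o(1)$ in $H^1_0(\Om)$. The left hand side of \eqref{eq_limit2} is therefore $-\frac k2\int_\Om tc_1\bar c_2|e_k|^2\,dx+o(1)$, and \eqref{eq_moment} gives the limit.
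\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_oscillating}]
The function $z=(\eta,\dot y)$ vanishes on $\p\Om$. Since $v$ is harmonic and $F$ is independent of $\psi$, it satisfies
\begin{equation}\label{eq_z}
L_gz=(0,E\nabla v\cdot\nabla y).
\end{equation}
The first claim follows from \eqref{eq_harmonic} and Proposition \ref{prop_solution_map}. In particular $z_k=(\eta_k,\dot y_k)$ tends to zero weakly in $H^1_0$ and strongly in $L^2$. The operator $L_g-\Delta$ is compact from $H^1_0$ to $H^{-1}$, so
\[
z_k=\big(0,EG(\nabla v_k\cdot\nabla y)\big)+o(1)\quad\text{in }H^1_0(\Om)^3.
\]
This shows that $\eta_k\to0$. Since $E^2$ is the identity, \eqref{eq_layer} follows from \eqref{eq_limit2}.
\end{proof}

\section{Cauchy data}\label{sec_cauchy}

From now on we consider two devices satisfying \eqref{eq_data}. By density $I_1(U)=I_2(U)$ for all small $U\in X$. We write $\cN=N_1-N_2$. The next result says that the two solution maps have the same Cauchy data for each applied voltage.

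\begin{Proposition}\label{prop_cauchy}
One has $\cN(g_0+U)=0$ for all small $U\in X$.
\end{Proposition}

In terms of $\sigma=a+b$ and $\rho=a-b$, the total current is
\[
J_n+J_p=\nabla\rho-\sigma\nabla\psi,
\]
and it is divergence free. The following lemma concerns a single device.

\begin{Lemma}\label{lemma_first_lin}
Let $U$ be small, and let $\psi,\sigma,\rho$ correspond to $S(g_0+U)$. As $k\to\infty$,
\begin{align}
\mathrm{Re}\,\langle DI(U)h_k,\bar h_k\rangle&=-\int_\Om\sigma|\nabla v_k|^2\,dx+O(1),\label{eq_real}\\
\mathrm{Im}\,\langle DI(U)h_k,\bar h_k\rangle&=-\frac18\int_{\p\Om}\chi^2\big(\p_\nu\rho\,\p_\omega U+I(U)\,\p_\omega V\big)\,dS+o(1).\label{eq_imag}
\end{align}
\end{Lemma}

\begin{proof}
We differentiate $\langle I(U),h'\rangle=\int_\Om(\nabla\rho-\sigma\nabla\psi)\cdot\nabla v'\,dx$ in the direction $h$. The variations $\dot\rho=\dot a-\dot b$ and $\eta$ vanish on $\p\Om$, and $v'$ is harmonic. After an integration by parts we obtain
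\[
\langle DI(U)h,h'\rangle=\int_\Om\big(-\sigma\nabla v\cdot\nabla v'+\eta\,\nabla\sigma\cdot\nabla v'-(\dot a+\dot b)\nabla\psi\cdot\nabla v'\big)\,dx.
\]
Take $h=h_k$ and $h'=\bar h_k$. The second term tends to zero by Proposition \ref{prop_oscillating} and \eqref{eq_harmonic}. In the third term, $\dot a+\dot b$ is the difference of the two components of $E\dot y$. Thus \eqref{eq_layer} gives
\[
\langle DI(U)h_k,\bar h_k\rangle+\int_\Om\sigma|\nabla v_k|^2\,dx\to\frac18\int_{\p\Om}\chi^2(\p_\nu\rho+i\p_\omega\rho)(\p_\nu\psi-i\p_\omega\psi)\,dS.
\]
This proves \eqref{eq_real}. On $\p\Om$ we have $\psi=V+U$ and $\rho=\mu_ne^V-\mu_pe^{-V}$, so $\p_\omega\rho=\sigma\p_\omega V$. Since $I(U)=\p_\nu\rho-\sigma\p_\nu\psi$, it follows that
\[
\p_\omega\rho\,\p_\nu\psi-\p_\nu\rho\,\p_\omega\psi=-\p_\nu\rho\,\p_\omega U-I(U)\,\p_\omega V,
\]
which proves \eqref{eq_imag}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cauchy}]
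We have $DI_1(U)=DI_2(U)$ for all small $U$. The function $\sigma_1-\sigma_2\in C^1(\ol\Om)$ vanishes on $\p\Om$. Hence it equals $tf_0$, where $f_0$ is continuous on $\ol\Om$ and $f_0=-\p_\nu(\sigma_1-\sigma_2)$ on $\p\Om$. By \eqref{eq_real} and \eqref{eq_limit1} we get $\int_{\p\Om}\chi^2f_0\,dS=0$ for every $\chi$ with small support. Thus $\p_\nu\sigma_1=\p_\nu\sigma_2$.

In the same way, varying $\chi$ and $\ell$ in \eqref{eq_imag} gives
\[
\p_\nu(\rho_1-\rho_2)\,\nabla_TU=0\quad\text{on }\p\Om.
\]
Fix $x\in\p\Om$. The voltages with $\nabla_TU(x)\neq0$ are dense in $X$, and $\p_\nu\rho_j(x)$ depends continuously on $U$. Therefore $\p_\nu\rho_1(x)=\p_\nu\rho_2(x)$ for every small $U$. Finally, $\sigma_j\p_\nu\psi_j=\p_\nu\rho_j-I_j(U)$ and $\sigma_1=\sigma_2>0$ on $\p\Om$, so $\p_\nu\psi_1=\p_\nu\psi_2$.
\end{proof}

\begin{Remark}
This proof is local on the boundary. If voltages are applied and currents are measured only on an open set $\Gamma\subseteq\p\Om$, it determines the Cauchy data of the corresponding solutions on $\Gamma$.
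\end{Remark}

\section{New Dirichlet data}\label{sec_second}

Proposition \ref{prop_cauchy} shows that $D\cN(g_0+U)$ vanishes on variations of the voltage. We now find variations of the boundary densities on which it also vanishes. Fix $\theta$, let $B_j=(\alpha_j,\beta_j)$ solve \eqref{eq_adjoint} for the $j$th device at $g=g_0+U$, and define
\[
K(U)=\p_\nu(\beta_1-\beta_2),\qquad Y(U)=\p_\nu y_1=\p_\nu y_2,
\]
where $S_j(g_0+U)=(\psi_j,y_j)$. Both $K$ and $Y$ are smooth maps into $C^0(\p\Om)^2$.

\begin{Proposition}\label{prop_new_data}
For every $\theta$ and every small $U$ one has $\p_\nu\alpha_1=\p_\nu\alpha_2$ and
\begin{equation}\label{eq_kernel}
\langle D\cN(g_0+U)(h,u),\theta\rangle=\int_{\p\Om}K(U)\cdot u\,dS,\qquad (h,u)\in X\times X^2.
\end{equation}
Moreover,
\begin{equation}\label{eq_orthogonal}
K(U)\cdot Y(U)=0\quad\text{on }\p\Om.
\end{equation}
\end{Proposition}

The main step is again a limit formula for a single device.

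\begin{Lemma}\label{lemma_second}
Let $g\in\cG$ and $S(g)=(\psi,y)$, and let $B=(\alpha,\beta)$ solve \eqref{eq_adjoint}. Then
\begin{equation}\label{eq_second}
\lim_{k\to\infty}\langle D^2N(g)[h_k,\bar h_k],\theta\rangle=\frac14\int_{\p\Om}\chi^2(\p_\nu y\cdot\p_\nu\beta+\p_\omega y\cdot\p_\omega\theta')\,dS.
\end{equation}
If $g=g_s$ is a smooth curve in $\cG$, the limit commutes with differentiation in $s$.
\end{Lemma}

\begin{proof}
In \eqref{eq_green2} take $\dot g=h$ and $\dot g'=h'$, and write $\dot\psi=v+\eta$ and $\dot\psi'=v'+\eta'$. Since $v,v'$ are harmonic and $\dot y,\dot y'$ vanish on $\p\Om$, an integration by parts gives
\begin{align*}
\langle D^2N(g)[h,h'],\theta\rangle={}&-\int_\Om\big(E\dot y\cdot(\nabla v'\cdot\nabla\beta)+E\dot y'\cdot(\nabla v\cdot\nabla\beta)\big)\,dx\\
&+\int_\Om\big(\beta\cdot E(\nabla\eta\cdot\nabla\dot y'+\nabla\eta'\cdot\nabla\dot y)+B\cdot F_{yy}[\dot y,\dot y']\big)\,dx.
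\end{align*}
Let $h=h_k$ and $h'=\bar h_k$. The second integral tends to zero by Proposition \ref{prop_oscillating}. The two terms in the first integral are complex conjugates, and \eqref{eq_layer} applied to each component gives \eqref{eq_second}.

By \eqref{eq_harmonic} and Proposition \ref{prop_oscillating}, the displayed expression is a bounded bilinear form on $H^{-1/2}(\p\Om)$ that depends smoothly on $g$ in norm. Hence the functions $s\mapsto\langle D^2N(g_s)[h_k,\bar h_k],\theta\rangle$ are locally bounded in $C^2$, uniformly in $k$. Since they converge pointwise, they converge locally in $C^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_new_data}]
By Proposition \ref{prop_cauchy}, the term containing $\theta'$ in \eqref{eq_green1} is the same for the two devices. Since $D\cN(g_0+U)h=0$ for all $h\in X$, we get $\p_\nu\alpha_1=\p_\nu\alpha_2$ and \eqref{eq_kernel}. We also have $D^2\cN(g_0+U)[h_k,\bar h_k]=0$. The tangential term in \eqref{eq_second} is common to both devices, so
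\[
\int_{\p\Om}\chi^2\,Y(U)\cdot K(U)\,dS=0
\]
for every $\chi$ with small support. This proves \eqref{eq_orthogonal}.
\end{proof}

\section{Inverse problem}\label{sec_inverse}

Since $C_j=2\sinh\Psi_j-\lambda^2\Delta\Psi_j$, both theorems follow once we show that $\Psi_1=\Psi_2$. By Proposition \ref{prop_cauchy} these functions have the same normal derivative, which we denote by $\p_\nu\Psi$.

\begin{proof}[Proof of Theorem \ref{thm_main1}]
By Proposition \ref{prop_cauchy}, the electron current $J_n\cdot\nu$ is the same for the two devices for all small $U$. Let $a_j=\mu_ne^{\Psi_j}$. By Lemma \ref{lemma_equilibrium} with $r_0=0$, the derivative of this current at $U=0$ in the direction $h$ is $-a_j\p_\nu\phi$, where
\[
\dv(a_j\nabla\phi)=0\ \text{ in }\Om,\qquad \phi|_{\p\Om}=h.
\]
Thus the positive conductivities $a_1,a_2\in W^{2,m}(\Om)\subseteq C^1(\ol\Om)$ have the same Dirichlet-to-Neumann map. This map determines a positive $C^1$ conductivity if $d\geq3$ \cite{HT13}, and a positive $W^{2,m}$ conductivity if $d=2$ \cite{Nac96}. Hence $a_1=a_2$ and $\Psi_1=\Psi_2$.
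\end{proof}

In the rest of this section we work under the assumptions of Theorem \ref{thm_main2}. By elliptic regularity the equilibria with smooth boundary values are smooth near $\p\Om$. So are the solutions of the corresponding linearized and transposed equations with smooth boundary values. We write $\Lambda_Q$ for the Dirichlet-to-Neumann map of $\Delta-Q$, and put
\[
\Gamma=\{x\in\p\Om:\p_\nu\Psi(x)\neq0\},\qquad q_j=2\lambda^{-2}\cosh\Psi_j.
\]
Differentiating the identity $S_j(\cE(V+f))=\cE(\Psi_j^f)$ shows that
\begin{equation}\label{eq_equilibrium_direction}
DS_j(g_0)(f,fEy_D)=(u,uEy_j),\qquad \Delta u=q_ju,\quad u|_{\p\Om}=f,
\end{equation}
where $y_j$ has its equilibrium value. The analogous formula holds at each nearby equilibrium.

\begin{Lemma}\label{lemma_cosh}
If $\Gamma\neq\emptyset$, then $q_1=q_2$.
\end{Lemma}

\begin{proof}
We have $Y(0)=(\p_\nu\Psi)Ey_D$. By \eqref{eq_orthogonal}, for every $\theta$ it holds that
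\begin{equation}\label{eq_K0}
K(0)\cdot Ey_D=0\quad\text{on }\Gamma.
\end{equation}
Then \eqref{eq_kernel} gives $D\cN(g_0)(f,fEy_D)=0$ for all $f\in C_c^\infty(\Gamma)$. By \eqref{eq_equilibrium_direction}, the first component of this identity says that $\Lambda_{q_1}f=\Lambda_{q_2}f$ on $\p\Om$. The potentials $q_j$ are positive and lie in $C^1(\ol\Om)$. They are smooth in case (b), and $\Gamma$ is dense in case (c). So Proposition \ref{prop_linear} applies in each of the cases (a)--(c).
\end{proof}

This determines $|\Psi_j|$. To find the sign we differentiate once more.

\begin{Lemma}\label{lemma_sinh}
If $\Gamma\neq\emptyset$, then $\Psi_1=\Psi_2$.
\end{Lemma}

\begin{proof}
Write $q=q_1=q_2$, and let $u_f$ solve $\Delta u_f=qu_f$ with boundary value $f$. We claim that
\begin{equation}\label{eq_triple}
\int_\Om(\sinh\Psi_1-\sinh\Psi_2)\,u_fu_\kappa u_{\theta_0}\,dx=0
\end{equation}
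for all $f,\kappa\in C_c^\infty(\Gamma)$ and $\theta_0\in C^\infty(\p\Om)$.

Fix real $f$ and $\theta_0$, and let $\chi$ have small support contained in $\Gamma\setminus\supp f$. For small $s$ put
\[
g_s=\cE(V+sf),\qquad q_{j,s}=2\lambda^{-2}\cosh\Psi_j^{sf},\qquad \kappa_{j,s}=\tfrac14\chi^2\p_\nu\Psi_j^{sf}.
\]
At $s=0$ the function $\kappa_{j,s}$ equals $\kappa=\frac14\chi^2\p_\nu\Psi$ and its derivative in $s$ equals $\frac14\chi^2\Lambda_qf$. Both are independent of $j$. We first prove \eqref{eq_triple} for this $\kappa$. For a smooth function $\Phi$ of the voltage $U$, write
\[
\cD_k\Phi=D^2\Phi(0)[h_k,\bar h_k]+D\Phi(0)\kappa.
\]

Let $(\alpha_{j,s},\beta_{j,s})$ solve \eqref{eq_adjoint} at $g_s$. Whenever $\theta'$ vanishes near $\supp\chi$, Lemma \ref{lemma_second} gives
\begin{equation}\label{eq_second_eq}
\lim_{k\to\infty}\langle D^2N_j(g_s)[h_k,\bar h_k],\theta\rangle=\int_{\p\Om}\kappa_{j,s}\,Ey_D\cdot\p_\nu\beta_{j,s}\,dS.
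\end{equation}
At $s=0$ the right hand side is $\langle DN_j(g_0)(0,\kappa Ey_D),\theta\rangle$ by \eqref{eq_green1}. We take $\theta=(0,\theta')$, add $\langle DN_j(g_0)\kappa,\theta\rangle$ to both sides and use \eqref{eq_equilibrium_direction}. Since $u_\kappa=0$ on $\supp\theta'$, the result is
\begin{equation}\label{eq_DkY}
\lim_{k\to\infty}\int_{\p\Om}\theta'\cdot\cD_kY\,dS=\int_{\p\Om}(\p_\nu u_\kappa)\,\theta'\cdot Ey_D\,dS
\end{equation}
for every smooth $\theta'$ vanishing near $\supp\chi$.

From now on let $\theta=(\theta_0,0)$, and let $K$ correspond to this $\theta$. Formulas \eqref{eq_green1} and \eqref{eq_equilibrium_direction} at $g_s$, together with the symmetry of $\Lambda_{q_{j,s}}$, show that
\[
Ey_D\cdot\p_\nu\beta_{j,s}=\Lambda_{q_{j,s}}\theta_0-\p_\nu\alpha_{j,s}\quad\text{on }\supp\chi.
\]
At $s=0$ the right hand side is independent of $j$, by Proposition \ref{prop_new_data}. We also have $\langle\kappa,\p_\nu\alpha_{j,s}\rangle=\langle DN_j(g_s)\kappa,\theta\rangle$ by \eqref{eq_green1}, and
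\[
\p_s\langle\kappa,\Lambda_{q_{j,s}}\theta_0\rangle\big|_{s=0}=2\lambda^{-2}\int_\Om(\sinh\Psi_j)\,u_fu_\kappa u_{\theta_0}\,dx.
\]
Now subtract the identities \eqref{eq_second_eq} for $j=1,2$ and differentiate at $s=0$, as Lemma \ref{lemma_second} permits. With $\dot g=(f,fEy_D)$, we obtain
\begin{equation}\label{eq_third}
\begin{split}
&2\lambda^{-2}\int_\Om(\sinh\Psi_1-\sinh\Psi_2)\,u_fu_\kappa u_{\theta_0}\,dx\\
&\qquad=\lim_{k\to\infty}\langle D^3\cN(g_0)[\dot g,h_k,\bar h_k]+D^2\cN(g_0)[\dot g,\kappa],\theta\rangle\\
&\qquad=\lim_{k\to\infty}\int_{\p\Om}\tilde f\,Y(0)\cdot\cD_kK\,dS.
\end{split}
\end{equation}
Here $\tilde f=f/\p_\nu\Psi\in C_c^\infty(\Gamma)$, and the last step uses \eqref{eq_kernel} and $fEy_D=\tilde fY(0)$.

Applying $\cD_k$ to \eqref{eq_orthogonal} gives
\begin{multline}\label{eq_leibniz}
\int_{\p\Om}\tilde f\,Y(0)\cdot\cD_kK\,dS\\
=-\int_{\p\Om}\tilde fK(0)\cdot\cD_kY\,dS-2\,\mathrm{Re}\int_{\p\Om}(DK(0)h_k)\cdot\bar\xi_k\,dS,
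\end{multline}
where $\xi_k=\tilde f\,DY(0)h_k=\tilde f\,\p_\nu\dot y_k$. The first term on the right tends to zero by \eqref{eq_K0} and by \eqref{eq_DkY} with $\theta'=\tilde fK(0)$. By \eqref{eq_kernel}, the last integral equals $\langle D^2\cN(g_0)[h_k,(0,\bar\xi_k)],\theta\rangle$. For the present $\theta$ we have $\beta_j|_{\p\Om}=0$, so $|\beta_j|\lesssim t$. Then \eqref{eq_green2}, \eqref{eq_harmonic} and Proposition \ref{prop_oscillating} bound this integral by a constant times $\norm{h_k}_{H^{-1/2}}\norm{\xi_k}_{X^2}$.

It remains to see that $\xi_k\to0$ in $X^2$. The functions $v_k$ are harmonic, vanish on $\p\Om$ near $\supp f$, and tend weakly to zero in $L^2(\Om)$. By boundary regularity they tend to zero with all derivatives in a neighborhood of $\supp f$ in $\ol\Om$. The same is then true of $(\eta_k,\dot y_k)$, because \eqref{eq_z} has smooth coefficients there. Thus $\xi_k\to0$, and \eqref{eq_third}--\eqref{eq_leibniz} prove \eqref{eq_triple} for $\kappa=\frac14\chi^2\p_\nu\Psi$.

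By polarization in $\chi$ and a partition of unity, \eqref{eq_triple} holds whenever $f,\kappa\in C_c^\infty(\Gamma)$ have disjoint supports. For fixed $\theta_0$, denote its left hand side by $A(f,\kappa)$. The Schwartz kernel of $A$ on $\Gamma\times\Gamma$ is then supported on the diagonal. If $f$ and $\kappa$ are supported in one coordinate patch, it follows that
\[
A(fe^{ix'\cdot\xi},\kappa e^{-ix'\cdot\xi})
\]
is a polynomial in $\xi\in\mR^{d-1}$. It tends to zero as $|\xi|\to\infty$, since $A$ is bounded on $H^{-1/2}\times H^{-1/2}$. So it vanishes identically, and a partition of unity proves \eqref{eq_triple} in general.

Finally fix a nonzero $\kappa\geq0$ in $C_c^\infty(\Gamma)$. Then $u_\kappa>0$ in $\Om$ by the maximum principle. Let $W=(\sinh\Psi_1-\sinh\Psi_2)u_\kappa$ and
\[
Q_1=\begin{pmatrix}q&W\\0&q\end{pmatrix},\qquad Q_2=\begin{pmatrix}q&0\\0&q\end{pmatrix}.
\]
The solutions for $Q_1$ and $Q_2$ with boundary value $(f_1,f_2)$ differ by $(z,0)$, where $(\Delta-q)z=Wu_{f_2}$ and $z|_{\p\Om}=0$. If $f_2\in C_c^\infty(\Gamma)$, then $\p_\nu z=0$ by \eqref{eq_triple}. Proposition \ref{prop_linear} applies as in Lemma \ref{lemma_cosh} and gives $W=0$. Hence $\Psi_1=\Psi_2$.
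\end{proof}

The last lemma deals with devices whose equilibrium field has no normal component on the boundary.

\begin{Lemma}\label{lemma_no_field}
If $\Gamma=\emptyset$, then $\Psi_1=\Psi_2$.
\end{Lemma}

\begin{proof}
Condition (c) fails, so (a) or (b) holds. In particular $\p\Om$ is connected. Let $a_j,b_j,r_{0,j}$ be the equilibrium values. The substitution $u=(\sqrt{a_j}\,\phi_n,\sqrt{b_j}\,\phi_p)$ turns \eqref{eq_fermi} into $\Delta u=Q_ju$, where
\[
Q_j=\begin{pmatrix}\Delta\sqrt{a_j}/\sqrt{a_j}&0\\0&\Delta\sqrt{b_j}/\sqrt{b_j}\end{pmatrix}
+r_{0,j}\begin{pmatrix}1/a_j&-1/\sqrt{a_jb_j}\\-1/\sqrt{a_jb_j}&1/b_j\end{pmatrix}.
\]
This matrix is symmetric and bounded, and it is smooth in case (b). The Dirichlet problem for $\Delta-Q_j$ is well-posed by Lemma \ref{lemma_equilibrium}. The choice $\phi_n=\phi_p=1$ shows that $u_j^0=(\sqrt{a_j},\sqrt{b_j})$ is a solution. The functions $u_1^0$ and $u_2^0$ agree on $\p\Om$ and have zero normal derivative. Thus, if $D\cN(g_0)\dot g=0$, then $\Lambda_{Q_1}$ and $\Lambda_{Q_2}$ agree on the boundary value of $u$ determined by $\dot g$.

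Since $Y(0)=0$, differentiating \eqref{eq_orthogonal} at $U=0$ gives $K(0)\cdot DY(0)h=0$ for every $\theta$ and $h$. By \eqref{eq_kernel},
\begin{equation}\label{eq_more_data}
D\cN(g_0)\big(f_1,\,f_2\,DY(0)h\big)=0,\qquad f_1,f_2,h\in C^\infty(\p\Om).
\end{equation}
Write $DY(0)h=(\p_\nu\dot a,\p_\nu\dot b)$. The Dirichlet data in \eqref{eq_more_data} correspond to the boundary values
\begin{equation}\label{eq_span}
(\phi_n,\phi_p)=f_1\,(1,1)+f_2\,(-\p_\nu\dot a/a,\ \p_\nu\dot b/b).
\end{equation}
The determinant of the two vectors on the right is $\gamma_h=\p_\nu\dot a/a+\p_\nu\dot b/b$. For either device, $\gamma_h$ equals $\p_\nu(\phi_p-\phi_n)$ for the solution of \eqref{eq_fermi} with boundary value $(h,h)$.

Suppose that $\gamma_h\not\equiv0$ for some $h$. Then \eqref{eq_span} contains all smooth data supported in the open set $\{\gamma_h\neq0\}$, and Proposition \ref{prop_linear} gives $Q_1=Q_2$. Now $u_1^0$ and $u_2^0$ solve the same Dirichlet problem, so $\Psi_1=\Psi_2$.

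Suppose instead that $\gamma_h\equiv0$ for all $h$, and fix $j$. For $x\in\p\Om$ let $\Pi(x)$ be the orthogonal projection of $\mR^2$ onto the span of $u_j^0(x)$. Our assumption says that $\Lambda_{Q_j}\Pi=\Pi\Lambda_{Q_j}\Pi$. Since $\Lambda_{Q_j}$ is symmetric, it commutes with $\Pi$. Green's formula expresses $\langle(\Lambda_{Q_j}-\Lambda_0)f,f'\rangle$ as the integral of $Q_j$ against two solutions, so $\Lambda_{Q_j}-\Lambda_0$ is bounded from $H^{-1/2}(\p\Om)$ to $H^{1/2}(\p\Om)$. Hence the commutator $[\Lambda_0,\Pi]$ is compact on $L^2(\p\Om)^2$. The operator $\Lambda_0$ is a classical pseudodifferential operator with principal symbol $|\xi|$, so this commutator has order zero and principal symbol $-i|\xi|^{-1}\xi\cdot\nabla_T\Pi$. Compactness forces the symbol to vanish, and therefore $\Pi$ is constant.

Let $\Sigma=2\Pi-\mathrm{Id}$. Then $\Lambda_{\Sigma Q_j\Sigma}=\Sigma\Lambda_{Q_j}\Sigma=\Lambda_{Q_j}$, and Proposition \ref{prop_linear} gives $\Sigma Q_j\Sigma=Q_j$. So $\Sigma u_j^0$ and $u_j^0$ solve the same Dirichlet problem and must agree. This means that $a_j/b_j=(\mu_n/\mu_p)e^{2\Psi_j}$ is constant in $\Om$. Thus $\Psi_1$ and $\Psi_2$ are constants with the same boundary value.
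\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main2}]
By Lemmas \ref{lemma_sinh} and \ref{lemma_no_field} we have $\Psi_1=\Psi_2$, and \eqref{eq_equilibrium} gives $C_1=C_2$ a.e.
\end{proof}

\section{Uniqueness for linear systems}\label{sec_linear}

It remains to supply the linear result used in Section \ref{sec_inverse}.

\begin{Proposition}\label{prop_linear}
Let $Q_1,Q_2$ be real square matrices of the same size with entries in $L^\infty(\Om)$, such that the Dirichlet problems for $\Delta-Q_j$ are well-posed. Let $\Gamma\subseteq\p\Om$ be open and nonempty, and assume that $\Lambda_{Q_1}f=\Lambda_{Q_2}f$ on $\p\Om$ for all smooth $f$ supported in $\Gamma$. Then $Q_1=Q_2$ in each of the following cases.
\begin{enumerate}
\item[(i)] $d\geq3$, and $\Om$ is strictly convex or $\Gamma$ is dense.
\item[(ii)] $d=2$ and $Q_j\in C^\infty(\ol\Om)$.
\item[(iii)] $d=2$, $\Gamma$ is dense and $Q_j\in C^1(\ol\Om)$.
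\end{enumerate}
\end{Proposition}

The planar cases will be quoted from \cite{IY12,AGTU13}. For scalar potentials, case (i) is due to Kenig, Sj\"ostrand and Uhlmann \cite{KSU07}, who built on \cite{BU02}. We check that their argument, in the form given in \cite{DKSU07}, extends to matrices. The following scalar estimates are proved in \cite{KSU07,DKSU07}.

\begin{Lemma}\label{lemma_carleman}
Let $d\geq3$, let $x_0$ lie outside the convex hull of $\ol\Om$, and put $\varphi=\log|x-x_0|$ and $\p\Om_\pm=\{x\in\p\Om:\pm\p_\nu\varphi\geq0\}$. For large $\tau$ and all $z\in H^2(\Om)\cap H^1_0(\Om)$,
\begin{multline*}
\tau^2\norm{e^{-\tau\varphi}z}_{L^2(\Om)}^2+\tau\int_{\p\Om_+}|\p_\nu\varphi|\,|e^{-\tau\varphi}\p_\nu z|^2\,dS\\
\lesssim\norm{e^{-\tau\varphi}\Delta z}_{L^2(\Om)}^2+\tau\int_{\p\Om_-}|\p_\nu\varphi|\,|e^{-\tau\varphi}\p_\nu z|^2\,dS.
\end{multline*}
Moreover, $e^{\mp\tau\varphi}\Delta e^{\pm\tau\varphi}$ has a linear right inverse $P_{\pm}$ on $L^2(\Om)$ satisfying $\tau\norm{P_\pm f}_{L^2}+\norm{P_\pm f}_{H^1}\lesssim\norm{f}_{L^2}$.
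\end{Lemma}

By using the second statement in a slightly larger domain, we may assume that $P_\pm$ maps into $H^2(\Om)$.

\begin{proof}[Proof of Proposition \ref{prop_linear}]
In the plane, a smooth matrix potential is determined by the Cauchy data on any nonempty open part of the boundary of the solutions that vanish on the rest of the boundary \cite{IY12}. This is case (ii).

In the other cases we replace $Q_j$ by its transpose. Since $\Lambda_{Q^t}=\Lambda_Q^t$, the assumption becomes
\begin{equation}\label{eq_partial}
\Lambda_{Q_1}f=\Lambda_{Q_2}f\ \text{ on }\Gamma\qquad\text{for all }f.
\end{equation}
Both sides are continuous when $f$ is smooth. So if $\Gamma$ is dense, we may take $\Gamma=\p\Om$. In the plane the full Cauchy data determine a matrix potential in $W^{1,s}(\Om)$, $s>2$, by \cite[Theorem 1]{AGTU13} applied with the trivial connection. This is case (iii).

Consider case (i). There is a ball of points $x_0$, outside the convex hull of $\ol\Om$, for which $\p\Om_-\subseteq\Gamma$. This is clear if $\Gamma=\p\Om$. If $\Om$ is strictly convex, it holds because $\p\Om_-$ shrinks to a point $x\in\Gamma$ as $x_0\to x$. Choose coordinates so that the ball is centered at the origin and $\ol\Om\subseteq\{x_d>0\}$. Let $x_0$ be near $0$, and take a line through $x_0$ parallel to $\{x_d=0\}$. We use cylindrical coordinates $(s,\varrho,\vartheta)\in\mR\times(0,\infty)\times S^{d-2}$ about this line, with origin at $x_0$, and put $\zeta=s+i\varrho$. Then $|\zeta|=e^\varphi$ and
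\[
\varrho^{d/2-1}\Delta\varrho^{1-d/2}=\p_s^2+\p_\varrho^2+\varrho^{-2}(\Delta_\vartheta+c_d)
\]
for a constant $c_d$. For smooth $A(\vartheta)$ it follows that $\Delta(\zeta^{\pm\tau}\varrho^{1-d/2}A)=O(e^{\pm\tau\varphi})$ in $\Om$. Let $c,c'$ be constant vectors. Using $P_\pm$ componentwise and summing a Neumann series, we obtain $H^2$ solutions of $\Delta u=Q_1u$ and $\Delta u_*=Q_2^tu_*$ of the form
\[
u=\zeta^\tau\varrho^{1-d/2}A(\vartheta)c+e^{\tau\varphi}R_+,\qquad u_*=\zeta^{-\tau}\varrho^{1-d/2}c'+e^{-\tau\varphi}R_-,
\]
where $\tau\norm{R_\pm}_{L^2}+\norm{R_\pm}_{H^1}=O(1)$.

Let $z\in H^2\cap H^1_0$ be the difference between $u$ and the solution for $Q_2$ with the same boundary value. Then $(\Delta-Q_2)z=(Q_1-Q_2)u$, and $\p_\nu z=0$ on $\Gamma$ by \eqref{eq_partial}. Green's formula gives
\[
\int_\Om u_*\cdot(Q_1-Q_2)u\,dx=\int_{\p\Om\setminus\Gamma}u_*\cdot\p_\nu z\,dS.
\]
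On the compact set $\p\Om\setminus\Gamma$ the function $\p_\nu\varphi$ is positive. Applying Lemma \ref{lemma_carleman} to the components of $z$ and absorbing the term $Q_2z$, we get $\norm{e^{-\tau\varphi}\p_\nu z}_{L^2(\p\Om\setminus\Gamma)}=O(\tau^{-1/2})$. The trace theorem gives $\norm{e^{\tau\varphi}u_*}_{L^2(\p\Om)}=O(1)$. Letting $\tau\to\infty$, we find that each entry $H$ of $Q_1-Q_2$, extended by zero, satisfies
\[
\int H\,A(\vartheta)\,ds\,d\varrho\,d\vartheta=0.
\]

Since $x_0$ may vary, this identity with $x_0=0$ also holds for all sufficiently fine mollifications of $H$ and for their derivatives. We may thus assume that $H\in C_c^\infty(\{x_d>0\})$, and that each $\p_1^lH$ integrates to zero over every half-plane bounded by a line in $\{x_d=0\}$ through the origin. For $l\in\mathbb{Z}$ define the compactly supported functions
\[
M_lH(x')=\int_0^\infty H(sx',s)\,s^l\,ds,\qquad x'\in\mR^{d-1}.
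\]
The integral of $M_1H$ along a line in $\mR^{d-1}$ is a positive multiple of the integral of $H$ over one of these half-planes. Since $d-1\geq2$, injectivity of the X-ray transform gives $M_1(\p_1^lH)=0$ for all $l\geq0$. But $M_1(\p_1^lH)=\p_1^lM_{1-l}H$, so $M_{1-l}H=0$ by compact support. Polynomials in $1/s$ are dense in the continuous functions on any compact subinterval of $(0,\infty)$, and therefore $H=0$.
\end{proof}

\end{document}
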